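\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hF}{\widehat F}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Regularity of the Disintegration]{Sharp Regularity of the Disintegration for Skew Products with Shrinking Fibres}
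\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skew product, Disintegration, Nonuniform contraction, SRB measures.}
\subjclass[2020]{Primary: 37C40; Secondary: 37C30, 37D25}

\begin{abstract}
We consider skew products over uniformly expanding maps and the observable $\bar v$ obtained by averaging an observable $v$ against the conditional measures on the fibres. Butterley and Melbourne showed that $v\mapsto\bar v$ preserves $\cC^1$ when the fibres contract exponentially. We show that it preserves $\cC^r$ for every $r>0$, and also analyticity, as soon as the diameters of the fibres tend to zero uniformly. No rate is needed, provided the system is correspondingly smooth and the fibre maps have H\"older derivative. This last condition cannot be replaced by any weaker modulus of continuity. When the diameters tend to zero only in measure, the disintegration is still H\"older, and we find the exact range of $r$ guaranteed by an exponential tail estimate.
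\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ and $N$ be compact manifolds, set $\hD=\Delta\times N$, and consider a skew product
\[
\hF:\hD\to\hD,\qquad \hF(x,z)=(Fx,G(x,z)).
\]
The base map $F$ is uniformly expanding, with at most countably many branches, and $\nu$ is an invariant Gibbs measure for $F$, for instance the absolutely continuous one. Write $\pi(x,z)=x$ and $d_n(x)=\diam\hF^n\pi^{-1}(x)$. Our standing assumption is that the fibres shrink in measure:
\begin{equation}\label{eq:avg}
\int_\Delta d_n\,d\nu\to0\quad\text{as $n\to\infty$.}
\end{equation}
The main special case is that of uniform shrinking,
\begin{equation}\label{eq:unif}
\sup_x d_n(x)\to0\quad\text{as $n\to\infty$.}
\end{equation}
Neither condition involves a rate or a derivative.

Under~\eqref{eq:avg}, the measure $\nu$ has a unique $\hF$-invariant lift $\eta$. Its conditional measures $\eta_x$ on the fibres turn an observable $v$ on $\hD$ into an observable $\bar v(x)=\eta_x(v)$ on $\Delta$. Following~\cite{AGY06}, one can use this to transfer mixing estimates from a quotient system to the full system, as long as $\bar v$ retains the regularity of $v$.

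Butterley and Melbourne~\cite{BM17} proved two results of this kind, for absolutely continuous $\nu$ and under~\eqref{eq:unif}. H\"older regularity is retained if some iterate of $\hF$ does not expand distances within fibres, and $\cC^1$ regularity is retained if the derivative along the fibres decays uniformly and exponentially. There is an earlier result for bounded variation~\cite{GP10}. H\"older regularity over certain nonuniformly expanding bases was obtained in~\cite{BBL20}. Kloeckner~\cite{K21} treats general extensions with uniformly shrinking fibres, and his estimates depend on the rate of shrinking. Recently Alves and Bahsoun~\cite{AB26} proved H\"older continuity, with a small exponent, when the logarithms of the Lipschitz constants of the fibre maps have uniformly negative conditional mean. (They also allow intermittent base maps, which we do not.) Higher regularity is studied in~\cite{DH26} for a different class of systems, with invertible base and expanding or hyperbolic fibre maps.

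Our aim is to find how much regularity follows from shrinking alone. Suppose that the system is of class $\cC^r$ in the sense of Section~\ref{sec:Cr}. Suppose also that the fibre maps $G(x,\cdot)$ are uniformly $\cC^{1+\beta}$ for some $\beta>0$, which is automatic when $r>1$. We prove that $\|\bar v\|_{\cC^r}\le C\|v\|_{\cC^r}$ in each of the following cases.
\begin{itemize}
\item[(a)] Condition~\eqref{eq:avg} holds and $r>0$ is sufficiently small.
\item[(b)] For each $\eps>0$, the conditional probability that $d_n(x)>\eps$, given $F^nx$, is $O(e^{-\gamma n})$, and
\[
r(\mu-\lambda)<\gamma.
\]
Here $\lambda$ is a lower bound for the exponential rate of expansion of the base, and $\mu$ is an upper bound for that of the fibres.
\item[(c)] Condition~\eqref{eq:unif} holds and $r>0$ is arbitrary. For analytic systems, analyticity is retained as well.
\end{itemize}
The range in (b) is optimal, including the endpoint, for all $\mu>\lambda>0$ and $\gamma>0$. The H\"older condition on the derivative is optimal in (c). Indeed, given any modulus of continuity $\omega$ that is not H\"older and any $\alpha>0$, we construct a $\cC^{1,\omega}$ skew product satisfying~\eqref{eq:unif} and a linear observable $v$ with $\bar v\notin\cC^\alpha$.

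Section~\ref{sec:disint} recalls the construction of the disintegration. In Section~\ref{sec:growth}, we show that shrinking limits the growth of derivatives along the fibres. Sections~\ref{sec:Cr} and~\ref{sec:an} contain the regularity results, for $\cC^r$ and for analytic observables respectively. The $\cC^{1,\omega}$ example is built in Section~\ref{sec:ex}.

\section{Disintegration}\label{sec:disint}

In this section, we fix the set up used in the rest of the paper. The manifolds $\Delta$ and $N$ are smooth, may have boundary, and are embedded in Euclidean spaces. All distances are Euclidean. Before differentiating a function on one of these manifolds we extend it to be constant on small normal discs. Derivatives are then multilinear maps on the ambient space, so their values at different points can be subtracted, and the chain rule takes its usual form.

Let $\cL$ be the transfer operator of $(F,\nu)$, so $\int u\circ F\,w\,d\nu=\int u\,\cL w\,d\nu$.

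\begin{defn}\label{def:F}
The pair $(F,\nu)$ is \emph{uniformly expanding} if the following holds. There is an open dense set $\Delta_0\subset\Delta$ containing at most countably many disjoint open sets, with dense union of full measure, each of which is mapped homeomorphically onto $\Delta_0$ by $F$. Let $\cH_n$ be the resulting set of inverse branches of $F^n$. Then $\Lip h\le C_\lambda e^{-\lambda n}$ for all $h\in\cH_n$, where $C_\lambda,\lambda>0$ are constants. Finally,
\[
\cL w=\sum_{\ell\in\cH_1}p_\ell\;w\circ\ell,
\]
where $p_\ell>0$ and $\sum_\ell p_\ell=1$ on $\Delta_0$, and the functions $\log p_\ell$ are H\"older with a common exponent and constant.
\end{defn}

We assume this from now on. Then $\cL^nw=\sum_{h\in\cH_n}p_h\,w\circ h$, where $\cH_0=\{\id\}$, $p_\id=1$ and $p_{h\circ\ell}=p_\ell\;p_h\circ\ell$. Summing a geometric series shows that all the functions $\log p_h$ have a common H\"older constant. In particular,
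\begin{equation}\label{eq:dist}
p_h(x')\le Cp_h(x)\quad\text{for all $h$ and all $x,x'\in\Delta_0$.}
\end{equation}
The sets $h\Delta_0$, $h\in\cH_n$, have positive measure, small diameter and dense union, so $\nu$ has full support. Functions such as $d_n$, which involve $n$ iterates, are only considered on this union.

Write $\hF^n(x,z)=(F^nx,G_n(x,z))$ and $\hD_0=\Delta_0\times N$. Fix a point $0\in N$. For $h\in\cH_n$ set
\[
g_h(x,z)=G_n(hx,z),\qquad \sigma_h(x)=g_h(x,0).
\]
We assume throughout that $\sup_{\ell\in\cH_1}\Lip g_\ell<\infty$. For any inverse branches $h,\ell$,
\begin{equation}\label{eq:rec}
g_{h\circ\ell}(x,z)=g_\ell(x,g_h(\ell x,z)),\qquad
\sigma_{h\circ\ell}(x)=g_\ell(x,\sigma_h(\ell x)).
\end{equation}
As in~\cite{AV12,BM17}, for continuous $v:\hD\to\R$ we put $v_n(x)=v\circ\hF^n(x,0)$ and
\[
M_nv(x)=\cL^nv_n(x)=\sum_{h\in\cH_n}p_h(x)\,v(x,\sigma_h(x)).
\]
The next result is essentially known~\cite{BM17,K21}.

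\begin{prop}\label{prop:eta}
There is a unique $\hF$-invariant probability measure $\eta$ with $\pi_*\eta=\nu$. Its conditional measures satisfy $\eta_x(v)=\lim_nM_nv(x)$ for almost every $x$ and all continuous $v$. Under~\eqref{eq:unif} the convergence is uniform on $\Delta_0$.
\end{prop}

\begin{proof}
Since $d_{n+1}\le d_n\circ F$, the sequence $\cL^nd_n$ decreases. By~\eqref{eq:avg}, its limit is zero almost everywhere. Given $v$ and $\eps>0$, choose $C_\eps$ such that $|v(x,z)-v(x,z')|\le\eps+C_\eps|z-z'|$. By~\eqref{eq:rec},
\[
|M_{n+m}v-M_nv|\le\eps+C_\eps\cL^nd_n.
\]
This gives the stated convergence, to probability measures $\eta_x$ on $\pi^{-1}(x)$. Passing to the limit with~\eqref{eq:rec}, we get $\eta_x(v)=\sum_{\ell\in\cH_1}p_\ell(x)\eta_{\ell x}(v\circ\hF)$ almost everywhere. Hence $\eta=\int\eta_x\,d\nu$ is invariant. Any invariant lift $\eta'$ satisfies $|\eta'(v)-\int v_n\,d\nu|\le\eps+C_\eps\int d_n\,d\nu$, which gives uniqueness.
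\end{proof}

We also need the following standard fact.

\begin{lemma}\label{lem:mix}
If $\psi:\Delta_0\to\R$ is uniformly continuous, then $\cL^n\psi\to\int\psi\,d\nu$ uniformly.
\end{lemma}

\begin{proof}
By~\eqref{eq:dist}, $\sum_{h\in\cH_n}\min\{p_h(x),p_h(x')\}\ge c$ for a constant $c>0$. Therefore $\osc\cL^n\psi\le(1-c)\osc\psi+\sup_{h\in\cH_n}\osc(\psi\circ h)$, and the last term tends to zero. Applying this to each $\cL^m\psi$ shows that the decreasing sequence $\osc\cL^n\psi$ tends to zero.
\end{proof}

\section{Growth along the fibres}\label{sec:growth}

We keep the set up of Section~\ref{sec:disint}. For $s>0$ define
\[
L_n(x)=\max\{1,\Lip G_n(x,\cdot)\},\qquad \Gamma_n(s)=|\cL^n(L_n^s)|_\infty .
\]
Since $L_{n+m}\le L_n\;L_m\circ F^n$, the sequence $\Gamma_n(s)$ is submultiplicative. Set
\[
P(s)=\lim_{n\to\infty}\tfrac1n\log\Gamma_n(s),\qquad
r_*=\sup\{s>0:P(s)<\lambda s\},
\]
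with $r_*=0$ if the set is empty. By Jensen's inequality, $P(s)/s$ is nondecreasing, so $P(s)<\lambda s$ for all $s\in(0,r_*)$. The number $r_*$ plays the role of Kesten's exponent for random affine recursions~\cite{Kes73}. In Section~\ref{sec:Cr} we show that regularity is retained below $r_*$.

Fix $\mu\ge0$ such that $L_n\le Ce^{\mu n}$ for all $n$. Then $0\le P(s)\le\mu s$. In particular $r_*=\infty$ if $\mu<\lambda$. The hypotheses of~\cite{BM17} allow $\mu=0$.

In this section we make no assumption on $\mu$. Instead, we require that the fibre maps are differentiable and that there are $K>0$, $\beta\in(0,1]$ with
\begin{equation}\label{eq:beta}
\|D_zg_\ell(x,z)-D_zg_\ell(x,z')\|\le K|z-z'|^\beta
\end{equation}
for all $\ell\in\cH_1$, $x\in\Delta_0$, $z,z'\in N$. The tail condition mentioned in the introduction is
\begin{equation}\label{eq:tail}
|\cL^n1_{\{d_n>\eps\}}|_\infty=O(e^{-\gamma n})\quad\text{for every $\eps>0$,}
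\end{equation}
where $\gamma>0$ is fixed and the implied constant may depend on $\eps$.

\begin{prop}\label{prop:growth}
Assume~\eqref{eq:beta}.
\begin{itemize}
\item[(a)] Under~\eqref{eq:avg}, $P(s)=o(s)$ as $s\to0$. Hence $r_*>0$.
\item[(b)] Under~\eqref{eq:tail}, $P(s)\le\max\{0,\mu s-\gamma\}$ for all $s>0$. Hence $r<r_*$ whenever $r(\mu-\lambda)<\gamma$.
\item[(c)] Under~\eqref{eq:unif}, $\frac1n\log|L_n|_\infty\to0$. Hence $r_*=\infty$.
\end{itemize}
\end{prop}

The underlying principle is familiar from Pesin theory and from the Rutman--Daleckii theorem (see~\cite{GTZ17}): when the derivative is H\"older, linear instability implies nonlinear instability. We obtain the quantitative form that we need from an interpolation inequality. Let $|\cdot|_\beta$ denote the $\beta$-H\"older seminorm.

\begin{lemma}\label{lem:interp}
There exist $C,t_0>0$ such that for all $\cC^{1+\beta}$ maps $f:N\to\R^d$ and all $t\in(0,t_0]$,
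\[
\Lip f\le C\bigl(t^{-1}\diam f(N)+t^\beta|Df|_\beta\bigr).
\]
\end{lemma}

\begin{proof}
Let $z\in N$ and let $e$ be a unit tangent vector with $|Df(z)e|=\|Df(z)\|$. Using straight lines in a finite atlas, we find a curve $c:[0,t_0]\to N$ with $c(0)=z$, $c'(0)=\pm e$ and $|c''|\le C$. Integrating along $c$ gives
\[
t\|Df(z)\|\le\diam f(N)+Ct^{1+\beta}|Df|_\beta+Ct^2\|Df(z)\|.
\]
For small $t_0$ the last term is absorbed on the left. To finish, note that $\Lip f\le C(|Df|_\infty+\diam f(N))$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $s>0$ and $q=s/(1+\beta)$. There exists $C>0$ such that for all $n\ge1$ and $\eps\in(0,1]$, on the set $\{d_n\le\eps,\ L_n>1\}$,
\[
L_n^s\le C\eps^{\beta q}\sum_{m=1}^nm^{2q}\,\bigl(L_{m-1}^q\circ F^{n-m+1}\bigr)\,L_{n-m}^s .
\]
\end{lemma}

\begin{proof}
The derivative of $f=G_n(x,\cdot)$ is a product of $n$ matrices. We compare $Df(z)$ and $Df(z')$ by changing one factor at a time. At time $j$ the two orbits are at most $L_j(x)|z-z'|$ apart, so~\eqref{eq:beta} gives $|Df|_\beta\le KH$, where
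\[
H=\sum_{j=0}^{n-1}L_{n-j-1}(F^{j+1}x)\,L_j(x)^{1+\beta}\ge1.
\]
Lemma~\ref{lem:interp} with $t=t_0(\eps/H)^{1/(1+\beta)}$ yields $L_n(x)^{1+\beta}\le C\eps^\beta H$. Now put $m=n-j$, raise to the power $q$, and use $\sum_mu_m\le2\max_mm^2u_m$ for $u_m\ge0$.
\end{proof}

By subadditivity, the limit $\chi=\lim_n\frac1n\int\log L_n\,d\nu\ge0$ exists.

\begin{lemma}\label{lem:small}
$\lim_{s\to0}P(s)/s\le\chi$.
\end{lemma}

\begin{proof}
Fix $m\ge1$ and let $\psi=\cL^m\log L_m$. For $h\in\cH_m$, the map $f=g_h(x,\cdot)-g_h(x',\cdot)$ satisfies $|f|_\infty\le C_m|x-x'|$ and $|Df|_\beta\le C_m$. By Lemma~\ref{lem:interp}, $\Lip f\to0$ uniformly as $|x-x'|\to0$. Hence $\psi$ is uniformly continuous. For $n=km$ we have $\cL^n\log L_n\le\sum_{i<k}\cL^{im}\psi$, so Lemma~\ref{lem:mix} gives
\[
\inf_n\tfrac1n|\cL^n\log L_n|_\infty\le\tfrac1m\int\log L_m\,d\nu .
\]
For each fixed $n$,
\[
nP(s)\le\log\Gamma_n(s)\le s|\cL^n\log L_n|_\infty+O(s^2)\quad\text{as $s\to0$.}
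\]
The result follows on letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Throughout, $q=s/(1+\beta)$.

(a) By Lemma~\ref{lem:small} it suffices to show that $\chi=0$. If not, choose $b$ with $\chi/(1+\beta)<b<\chi$. By the same lemma we can fix $s$ so small that $P(q)<sb$. We use record times, in the manner of Pliss's lemma and of~\cite{KM99}. For $n\ge1$ let
\[
E_n=\{x:L_n(x)e^{-bn}\ge L_j(x)e^{-bj}\text{ for all }0\le j\le n\}.
\]
On $E_n$ we have $L_n>1$ and $L_{n-m}\le e^{-bm}L_n$. Divide the inequality of Lemma~\ref{lem:key} by $L_n^s$ and integrate to get
\[
\nu(E_n\cap\{d_n\le\eps\})\le C\eps^{\beta q}\sum_{m\ge1}m^{2q}e^{-sbm}\Gamma_{m-1}(q).
\]
The series converges and $\eps$ is arbitrary, so $\nu(E_n)\to0$ by~\eqref{eq:avg}. On the other hand, $\max_{j\le n}(\log L_j-bj)$ can increase at step $n$ only on $E_n$, and then by at most $\log|L_1|_\infty$. Thus
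\[
\log L_n-bn\le\log|L_1|_\infty\sum_{j=1}^n1_{E_j}.
\]
Integrating and dividing by $n$ gives $\chi\le b$, a contradiction.

(b) On $\{d_n>\eps\}$ we use $L_n\le Ce^{\mu n}$, and elsewhere either $L_n=1$ or Lemma~\ref{lem:key} applies. Since $\cL^n(u\circ F^{n-m+1}\,w)=\cL^{m-1}(u\,\cL^{n-m+1}w)$, we obtain
\[
\Gamma_n(s)\le1+C_\eps e^{(\mu s-\gamma)n}+C\eps^{\beta q}\sum_{m=1}^nm^{2q}\Gamma_{m-1}(q)\Gamma_{n-m}(s).
\]
Let $b>\max\{0,\mu s-\gamma,P(q)\}$. Choose $\eps$ so that $C\eps^{\beta q}\sum_{m\ge1}m^{2q}\Gamma_{m-1}(q)e^{-bm}\le\frac12$. Then $u_n=\Gamma_n(s)e^{-bn}$ satisfies $u_n\le1+C_\eps+\frac12\max_{j<n}u_j$, so it is bounded, and $P(s)\le b$. As $P(q)\le P(s)/(1+\beta)$, this shows that
\[
P(s)\le\max\{0,\ \mu s-\gamma,\ P(s)/(1+\beta)\},
\]
and (b) follows.

(c) Let $A_n=|L_n|_\infty$ and $\mu_0=\lim_n\frac1n\log A_n\ge0$. For each $\eps$, the set $\{d_n>\eps\}$ is empty for large $n$. Hence Lemma~\ref{lem:key} with $s=1$ gives
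\[
A_n\le C_\eps+C\eps^{\beta q}\sum_{m=1}^nm^{2q}A_{m-1}^qA_{n-m}.
\]
The argument in (b) now yields $\mu_0\le q\mu_0$, so $\mu_0=0$.
\end{proof}

\section{$\cC^r$ regularity}\label{sec:Cr}

We again assume the set up of Section~\ref{sec:disint}. Let $r=k+\alpha>0$, where $k\ge0$ is an integer and $\alpha\in[0,1]$. The case $\alpha=1$ stands for $\cC^{k+\Lip}$, which we distinguish from $\cC^{k+1}$. Let $\cC^r(\Delta)$ consist of the continuous functions on $\Delta$ that have $k$ continuous derivatives on $\Delta_0$ and satisfy
\[
\|f\|_{\cC^r}=\sum_{i=0}^k\bigl(|D^if|_\infty+|D^if|_\alpha\bigr)<\infty .
\]
Suprema are taken over $\Delta_0$, and $|\cdot|_0$ is the oscillation. The space $\cC^r(\hD)$ is defined in the same way.

\begin{defn}
The system is \emph{of class $\cC^r$} if the maps $\ell$, $g_\ell$ and $\log p_\ell-\inf\log p_\ell$ are bounded in $\cC^r$, uniformly over $\ell\in\cH_1$.
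\end{defn}

If $\nu$ has a density $\varphi$, then $p_\ell=|\det D\ell|\,\varphi\circ\ell/\varphi$. By the standard theory of expanding maps, the system is then of class $\cC^r$ when $F$ is $\cC^{r+1}$, with the usual uniform bounds on the branches and their distortion, and $G$ is Lipschitz and $\cC^r$.

\begin{prop}\label{prop:Cr}
Suppose that the system is of class $\cC^r$ and that $r<r_*$. Then there exists $C>0$ such that for every $v\in\cC^r(\hD)$, the functions $M_nv$ converge uniformly to a function $\bar v\in\cC^r(\Delta)$, and
\[
\|\bar v\|_{\cC^r}\le C\|v\|_{\cC^r}.
\]
Moreover, $\|D^i\bar v(x)\|\le C\max_{j\le i}\sup_{z\in N}\|D^jv(x,z)\|$ for all $x\in\Delta_0$ and $i\le k$.
\end{prop}

Condition~\eqref{eq:beta} holds automatically for a system of class $\cC^r$ with $r>1$. Combining Propositions~\ref{prop:growth} and~\ref{prop:Cr} therefore gives our main result.

\begin{theorem}\label{thm:main}
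Suppose that the system is of class $\cC^r$. If $r\le1$, assume also~\eqref{eq:beta}. Then the conclusions of Proposition~\ref{prop:Cr} hold in each of the following cases:
\begin{itemize}
\item[(a)] \eqref{eq:avg} holds and $r$ is less than $r_*$, which is necessarily positive;
\item[(b)] \eqref{eq:tail} holds and $r(\mu-\lambda)<\gamma$;
\item[(c)] \eqref{eq:unif} holds.
\end{itemize}
In particular, for a $\cC^\infty$ system satisfying~\eqref{eq:unif}, $\bar v$ is $\cC^\infty$ whenever $v$ is.
\end{theorem}

\begin{rmk}
(a) Proposition~\ref{prop:Cr} does not require~\eqref{eq:beta}. Propositions~6 and~11 of~\cite{BM17} correspond to the case $r\le1$, $\mu=0$. For $r=1$ we use only one derivative of $G$, whereas two appear in the proof of~\cite[Lemma~13]{BM17}.

\noindent(b) The smoothness assumed of the data cannot be lowered. If $g_\ell(x,z)=u(x)$ for all $\ell$, then $\bar v(x)=v(x,u(x))$. If $g_\ell$ equals one constant for a given branch $\ell$ and another constant for the remaining branches, then $\bar v=p_\ell$ for a suitable smooth $v$.
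\end{rmk}

We turn to the proof of Proposition~\ref{prop:Cr}. When the fibres contract exponentially, the graphs $\sigma_h$ are bounded in $\cC^r$, as in the section theorem of~\cite{HPS77}. In our situation they may be arbitrarily steep, and we bound moments of their derivatives instead.

Fix $s\in(r,r_*)$ and set $\theta=s-k>\alpha$. There is $\tau<1$ such that
\begin{equation}\label{eq:tau}
\Gamma_j(q)^{1/q}e^{-\lambda j}\le C\tau^j\quad\text{for all $j\ge0$, $0<q\le s$.}
\end{equation}
Let $\cH$ be the disjoint union of the sets $\cH_n$, $n\ge0$. For a family of vectors $u=(u_h)_{h\in\cH}$ put
\[
[u]_{x,q}=\sup_{n\ge0}\Bigl(\sum_{h\in\cH_n}p_h(x)|u_h|^q\Bigr)^{1/q},\qquad [u]_{x,\infty}=\sup_h|u_h|.
\]
These quantities increase with $q$ and satisfy H\"older's inequality. By~\eqref{eq:dist}, changing $x$ alters them by at most a constant factor. For $h\in\cH_n$ and $0\le j\le n$ we write $h=h^j\circ h_j$, where $h_j\in\cH_j$ and $h^j\in\cH_{n-j}$.

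\begin{lemma}\label{lem:sigma}
$[\sigma(x)-\sigma(x')]_{x,s}\le C|x-x'|$ for all $x,x'\in\Delta_0$.
\end{lemma}

\begin{proof}
Let $h\in\cH_n$ and $z_j=g_{h_j}(x,\sigma_{h^j}(h_jx'))$, so that $z_0=\sigma_h(x')$ and $z_n=\sigma_h(x)$. Write $h_{j+1}=\ell\circ h_j$ and $w=\sigma_{h^{j+1}}(h_{j+1}x')$. By~\eqref{eq:rec},
\[
z_j=g_{h_j}(x,g_\ell(h_jx',w)),\qquad z_{j+1}=g_{h_j}(x,g_\ell(h_jx,w)).
\]
Hence
\[
|\sigma_h(x)-\sigma_h(x')|\le C|x-x'|\sum_{j<n}e^{-\lambda j}L_j(h_jx).
\]
Also $\sum_{h\in\cH_n}p_h(x)L_j(h_jx)^s\le\Gamma_j(s)$. The result follows from~\eqref{eq:tau}, using Minkowski's inequality if $s\ge1$ and subadditivity of $t\mapsto t^s$ if $s<1$.
\end{proof}

Call a function $e:\Delta_0\times\Delta_0\to[0,\infty)$ \emph{small} if $e(x,x')\le C|x-x'|^\alpha$ and, for each $x$, $e(x,x')\to0$ as $x'\to x$. The second requirement only matters when $\alpha=0$. Let $a\in\{0,\dots,k\}$. We say that a family $f=(f_h)_{h\in\cH}$ of functions on $\Delta_0$ has \emph{weight $a$} if
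\[
\sup_x\,[f(x)]_{x,s/a}<\infty\qquad\text{and}\qquad[f(x)-f(x')]_{x,s/(a+\theta)}\ \text{ is small.}
\]
Both exponents are at least $1$. Define the shifted family $Sf$ by $(Sf)_\id=0$ and $(Sf)_{h\circ\ell}=f_h\circ\ell$ for $h\in\cH$, $\ell\in\cH_1$.

\begin{lemma}\label{lem:calc}
(a) Families of weight $a$ form an $S$-invariant vector space, which increases with $a$. A bilinear product of families of weights $a$ and $b$ has weight $a+b$, provided $a+b\le k$.

\noindent(b) Let $c$ and $c_\ell$, $\ell\in\cH_1$, be continuous functions on $\hD_0$, uniformly bounded in the norm $|\cdot|_\infty+|\cdot|_\alpha$. Then the family $f_\id=0$, $f_{h\circ\ell}(x)=c_\ell(x,\sigma_h(\ell x))$ has weight $0$. So does the family $c(x,\sigma_h(x))$.
\end{lemma}

\begin{proof}
(a) For $q<\infty$,
\begin{equation}\label{eq:S}
[Sf(x)-Sf(x')]_{x,q}^q\le\sum_{\ell\in\cH_1}p_\ell(x)\,[f(\ell x)-f(\ell x')]_{\ell x,q}^q,
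\end{equation}
and likewise for $[Sf(x)]_{x,q}$. With dominated convergence this gives invariance under $S$. For products, write
\[
f(x)u(x)-f(x')u(x')=(f(x)-f(x'))u(x)+f(x')(u(x)-u(x'))
\]
and apply H\"older's inequality and~\eqref{eq:dist}. The other claims are clear.

(b) Let $Y_\id=0$ and $Y_{h\circ\ell}=|x-x'|+|\sigma_h(\ell x)-\sigma_h(\ell x')|$. By Lemma~\ref{lem:sigma} and~\eqref{eq:S}, $[Y]_{x,s}\le C|x-x'|$. If $\alpha>0$, then $|f(x)-f(x')|\le CY^\alpha$, and $[Y^\alpha]_{x,s/\theta}\le[Y]_{x,s}^\alpha$ because $\alpha<\theta$.

If $\alpha=0$, fix $x$ and $\eps>0$. Choose finitely many $\ell$ whose probabilities $p_\ell(x)$ sum to at least $1-\eps$. By compactness of $N$, there is $\delta>0$ such that for these $\ell$, the inequality $Y_{h\circ\ell}\le\delta$ implies $|f_{h\circ\ell}(x)-f_{h\circ\ell}(x')|\le\eps$. Markov's inequality gives, with $q=s/\theta$,
\[
[f(x)-f(x')]_{x,q}^q\le\eps^q+C\eps+C\delta^{-s}|x-x'|^s,
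\]
as required. The second family is handled in the same way.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $1\le i\le k$. Let $f$ be a family of $i$-linear maps with $f_\id=0$ and
\begin{equation}\label{eq:lin}
f_{h\circ\ell}(x)=A_{h\circ\ell}(x)\,f_h(\ell x)\,D\ell(x)^{\otimes i}+Q_{h\circ\ell}(x),\qquad h\in\cH,\ \ell\in\cH_1,
\end{equation}
where $Q$ has weight $a$. Suppose that either
\[
\text{(i) $a=i$ and $A_{h\circ\ell}(x)=D_zg_\ell(x,\sigma_h(\ell x))$,}\quad\text{or}\quad\text{(ii) $a=0$ and $A\equiv1$.}
\]
Then $f$ has weight $a$.
\end{lemma}

\begin{proof}
Consider case (i). Iterating~\eqref{eq:lin} gives, for $h\in\cH_n$,
\[
f_h(x)=Q_h(x)+\sum_{j=1}^{n-1}D_zg_{h_j}\bigl(x,\sigma_{h^j}(h_jx)\bigr)\,Q_{h^j}(h_jx)\,Dh_j(x)^{\otimes i}.
\]
The $j$-th term is at most $Ce^{-\lambda j}L_j(h_jx)|Q_{h^j}(h_jx)|$. By Minkowski's inequality, for $q\ge1$,
\begin{equation}\label{eq:mink}
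[f(x)]_{x,q}\le C\sum_{j\ge0}e^{-\lambda j}\Bigl(\sum_{\ell\in\cH_j}p_\ell(x)L_j(\ell x)^q\,[Q(\ell x)]_{\ell x,q}^q\Bigr)^{1/q}.
\end{equation}
Taking $q=s/a\le s$ and using~\eqref{eq:tau}, we find that $[f(x)]_{x,s/a}$ is bounded.

Next, write~\eqref{eq:lin} as $f=T\,Sf+Q$. The family of linear operators $T$ has weight $0$ by Lemma~\ref{lem:calc}. We have
\[
f(x)-f(x')=T(x)\bigl(Sf(x)-Sf(x')\bigr)+E(x,x'),
\]
where $E(x,x')=Q(x)-Q(x')+(T(x)-T(x'))Sf(x')$. Let $q=s/(a+\theta)$. By H\"older's inequality and the bound just proved, $e(x,x')=[E(x,x')]_{x,q}$ is small. The coefficients in the last display are evaluated at $x$, so we can iterate as before. This gives~\eqref{eq:mink} for $[f(x)-f(x')]_{x,q}$, with $e(\ell x,\ell x')$ in place of $[Q(\ell x)]_{\ell x,q}$. The right-hand side is small by~\eqref{eq:tau} and dominated convergence.

In case (ii) the factors $L_j$ are absent. The same argument then works for every $q\in[1,\infty]$, without using~\eqref{eq:tau}.
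\end{proof}

\begin{cor}\label{cor:weight}
For $1\le i\le k$, the family $(D^i\sigma_h)$ has weight $i$ and the family $(D^i\log p_h)$ has weight $0$.
\end{cor}

\begin{proof}
We use induction on $i$. Differentiating $\sigma_{h\circ\ell}(x)=g_\ell(x,\sigma_h(\ell x))$ a total of $i$ times gives~\eqref{eq:lin} with $A$ as in case (i). Here $Q$ is a finite sum of products. Each product consists of derivatives of $g_\ell$ and $\ell$ of order at most $i$, together with factors $SD^{i_1}\sigma,\dots,SD^{i_m}\sigma$, where $1\le i_1,\dots,i_m<i$ and $i_1+\dots+i_m\le i$. By Lemma~\ref{lem:calc} and the induction hypothesis, $Q$ has weight $i$, so Lemma~\ref{lem:solve} applies. Similarly, differentiating $\log p_{h\circ\ell}=\log p_\ell+(\log p_h)\circ\ell$ leads to case (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cr}]
We may suppose that $\|v\|_{\cC^r}\le1$. The constants below are then independent of $v$. For $i\le k$ write
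\[
D^i\bigl(p_h\,v(\cdot,\sigma_h)\bigr)=p_hf_h .
\]
The family $f$ is a finite sum of products. Each consists of derivatives of $\log p_h$, one factor $D^jv(x,\sigma_h(x))$ with $j\le i$, and derivatives of $\sigma_h$ whose orders sum to at most $i$. By Lemma~\ref{lem:calc} and Corollary~\ref{cor:weight}, $f$ has weight $i$, and
\[
[f(x)]_{x,1}\le C\max_{j\le i}\sup_{z\in N}\|D^jv(x,z)\|.
\]
For fixed $n$, the functions $f_h$, $h\in\cH_n$, are uniformly bounded, and $\sum_{h\in\cH_n}|p_h|_\infty<\infty$. Hence we may differentiate termwise: $D^iM_nv=\sum_{h\in\cH_n}p_hf_h$. It follows that $\|D^iM_nv(x)\|\le[f(x)]_{x,1}$ and
\[
\|D^iM_nv(x)-D^iM_nv(x')\|\le[f(x)-f(x')]_{x,1}+\sup_h\Bigl|\frac{p_h(x)}{p_h(x')}-1\Bigr|\,[f(x')]_{x',1}.
\]
The functions $\log p_h$ are uniformly H\"older, with exponent $\alpha$ if $\alpha>0$. So the right-hand side is small, and it does not depend on $n$.

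It remains to pass to the limit. Every system as in Section~\ref{sec:disint} is of class $\cC^{r'}$ for small $r'>0$. Thus, for Lipschitz $v$, the functions $M_nv$ are uniformly H\"older. They converge on a dense set by Proposition~\ref{prop:eta}, so they converge uniformly to a function that extends continuously to $\Delta$. Since $|M_nv|_\infty\le|v|_\infty$, the same holds for all continuous $v$. For $v\in\cC^r(\hD)$ and $i\le k$, the functions $D^iM_nv$ are uniformly bounded and equicontinuous at each point of $\Delta_0$. By the Arzel\`a--Ascoli theorem, $\bar v$ has $k$ continuous derivatives on $\Delta_0$ and $D^iM_nv\to D^i\bar v$ locally uniformly. The estimates above therefore hold for $\bar v$.
\end{proof}

\subsection*{Sharpness of the exponent}
The following example shows that the ranges of $r$ in Proposition~\ref{prop:Cr} and Theorem~\ref{thm:main}(b) cannot be enlarged. It also shows that no exponent in Theorem~\ref{thm:main}(a) works for all systems.

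\begin{prop}\label{prop:sharp}
Let $\mu>\lambda>0$, $\gamma>0$, and $\kappa=\gamma/(\mu-\lambda)$. There is a system on $[0,1]^2$ with these constants and with finitely many branches, analytic on each branch, which satisfies~\eqref{eq:tail} and has the following properties. For some $v\in\cC^\kappa$ we have $\bar v\notin\cC^\kappa$. For some polynomial $v$ we have $\bar v\notin\cC^r$ for every $r>\kappa$. If $\gamma=\lambda$, then $\nu$ can be taken to be Lebesgue measure.
\end{prop}

\begin{proof}
Divide $[0,1]$ into finitely many intervals of length at most $e^{-\lambda}$, the first being $[0,e^{-\lambda}]$. Let $F$ map each of them onto $[0,1]$ by an increasing affine map. Let $\nu$ be a Bernoulli measure giving the first branch probability $e^{-\gamma}$. Put $g_\ell(x,z)=f(z)$ for the first branch and $g_\ell(x,z)=x$ for the others, where $f$ is the M\"obius map with iterates
\[
f^n(z)=\frac{e^{\mu n}z}{1-z+e^{\mu n}z}.
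\]
Then $L_n\le e^{\mu n}$ and $\cL^n1_{\{d_n>0\}}=e^{-\gamma n}$. Also $\frac12\min\{1,e^{\mu n}z\}\le f^n(z)\le\min\{1,e^{\mu n}z\}$.

Let $v(x,z)=z^b$ and $B=e^{\mu-\lambda}$. Grouping the inverse branches by the most recent use of a branch other than the first,
\[
\bar v(x)=(1-e^{-\gamma})\sum_{n\ge0}e^{-\gamma n}\bigl(f^n(e^{-\lambda n}x)\bigr)^b\asymp\sum_{n\ge0}B^{-\kappa n}\min\{1,B^nx\}^b.
\]
As $x\to0$, this is comparable to $x^\kappa\log(1/x)$ if $b=\kappa$, and to $x^\kappa$ if $b>\kappa$. But a $\cC^r$ function equals a polynomial of degree less than $r$ up to an error $O(x^r)$. The two claims follow on taking $b=\kappa$ and $b=\lceil\kappa\rceil$.
\end{proof}

\section{Analytic regularity}\label{sec:an}

In this section, $\Delta$ and $N$ are compact domains in real analytic submanifolds of Euclidean spaces. A function on $\Delta$ is \emph{$\rho$-analytic} if its extension along the normal discs continues to a bounded holomorphic function on the complex $\rho$-neighbourhood of $\Delta$. We write $\|\cdot\|_\rho$ for the supremum over this neighbourhood. On $\hD$ we use the product of the $\rho$-neighbourhoods of $\Delta$ and $N$. In addition to the set up of Section~\ref{sec:disint}, we require that for some $\rho_0>0$ the maps $\ell$, $g_\ell$ and $\log p_\ell-\inf\log p_\ell$, $\ell\in\cH_1$, are $\rho_0$-analytic with a common bound.

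\begin{prop}\label{prop:an}
Assume~\eqref{eq:unif}. There exist $c,C>0$ such that if $\rho\le\rho_0$ and $v$ is $\rho$-analytic, then $\bar v$ is $c\rho$-analytic and $\|\bar v\|_{c\rho}\le C\|v\|_\rho$.
\end{prop}

This applies, for example, to $\hF(x,z)=(2x\bmod1,\ \sin z+\sin2\pi x)$ with $N=[-2,2]$, where the contraction is not uniformly exponential.

\begin{proof}
Cauchy's estimates give~\eqref{eq:beta}. By Proposition~\ref{prop:growth}(c), we can choose $m$ such that $\delta=2C_\lambda e^{-\lambda m}$ and $A=2|L_m|_\infty$ satisfy $A\delta\le\frac12$. By Cauchy's estimates again, there are $\rho_1\le\rho_0$ and $K_1\ge1$ such that for all $\ell\in\cH_m$, the maps $\ell$, $g_\ell$ and $\log p_\ell$ are holomorphic on the $\rho_1$-neighbourhoods and satisfy there
\[
\|D\ell\|\le\delta,\quad\|D_zg_\ell\|\le A,\quad\|D_xg_\ell\|\le K_1,\quad\|D\log p_\ell\|\le K_1.
\]
Let $c=\rho_1/(2K_1\rho_0)$, so that $2K_1c\rho\le\min\{\rho,\rho_1\}$. We claim that for $h\in\cH_{jm}$, $j\ge0$, the functions $\sigma_h$ and $\log p_h$ are $c\rho$-analytic, and
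\[
|\sigma_h(\zeta)-\sigma_h(x)|\le2K_1|\zeta-x|,\qquad|\log p_h(\zeta)-\log p_h(x)|\le2K_1|\zeta-x|
\]
whenever $x\in\Delta_0$ and $|\zeta-x|<c\rho$. This is trivial for $j=0$. Suppose it holds for $h$ and let $\ell\in\cH_m$. Then $|\ell\zeta-\ell x|\le\delta|\zeta-x|$, so~\eqref{eq:rec} defines $\sigma_{h\circ\ell}(\zeta)$, and
\[
|\sigma_{h\circ\ell}(\zeta)-\sigma_{h\circ\ell}(x)|\le(K_1+2K_1A\delta)|\zeta-x|\le2K_1|\zeta-x|.
\]
The estimate for $\log p_{h\circ\ell}$ is the same with $1$ in place of $A$. This proves the claim.

Consequently the series defining $M_{jm}v$ converges on the complex $c\rho$-neighbourhood, and $\|M_{jm}v\|_{c\rho}\le e^{\rho_0}\|v\|_\rho$. The result follows from Proposition~\ref{prop:eta} and Montel's theorem.
\end{proof}

\section{Failure of regularity below $\cC^{1+\beta}$}\label{sec:ex}

In this section, $\Delta=[0,1]$, $Fx=6x\bmod1$, and $\nu$ is Lebesgue measure. The map $G$ will be defined on $\T\times N$, where $\T=\R/\Z$. Let $\omega:[0,\infty)\to[0,1]$ be continuous, nondecreasing and concave, with $\omega(0)=0$. A map is $\cC^{1,\omega}$ if its derivative has modulus of continuity $C\omega$ for some $C$. If $\omega(t)=O(t^\beta)$ for some $\beta>0$, then Theorem~\ref{thm:main}(c) applies to every $\cC^{1,\omega}$ map $G$ satisfying~\eqref{eq:unif}, for all $r\le1$. We prove the converse.

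\begin{prop}\label{prop:ex}
Suppose that there is no $\beta>0$ with $\omega(t)=O(t^\beta)$ as $t\to0$. Let $\alpha\in(0,1]$. Then there are a disc $N\subset\R^2$ and a $\cC^{1,\omega}$ map $G:\T\times N\to N$ such that~\eqref{eq:unif} holds, but $\bar v$ is not $\alpha$-H\"older for the observable $v(x,y,z)=z$.
\end{prop}

In particular, a Dini condition is not enough. The example depends on $\alpha$, and we do not know whether a single example can fail to be H\"older for every exponent.

The idea of placing very small multipliers at very sparse times comes from Kakutani's weighted shift. Rodrigues and Sol\`a-Morales~\cite{RS20} used it to construct a stable fixed point in Hilbert space with unstable linearization. See also~\cite{Pugh84,BCS13} for the failure of Pesin's stable manifold theorem in the $\cC^1$ category. In our construction the coordinate $y$ follows an irrational rotation and selects the multiplier acting on $z$.

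Let $\vartheta=(\sqrt5-1)/2$. We use two classical consequences of the continued fraction expansion of $\vartheta$. First, $\dist(i\vartheta,\Z)\ge1/(3i)$ for $i\ge1$. Second, for each integer $q\ge1$, any $2q$ consecutive terms of a sequence $y+i\vartheta$ include one within $1/q$ of $\Z$.

Set $B=50^{6/\alpha}$ and $\Lambda=e^{96}B$. By the assumption on $\omega$ and monotonicity,
\[
\liminf_{q\to\infty}q^{-1}\log\bigl(1/\omega(\Lambda^{-3q})\bigr)=0,
\]
where $q$ runs through the integers. So we can inductively choose positive integers $q_1<q_2<\cdots$ such that the numbers
\[
t_k=\Lambda^{-3q_k},\qquad\eps_k=2^{-k}\omega(t_k),\qquad n_k=\lfloor q_{k+1}/12\rfloor\qquad(k\ge1)
\]
satisfy $1\le n_1<n_2<\cdots$ and
\begin{equation}\label{eq:q}
\log(1/\eps_k)\le2^{-k}q_k,\qquad6^{-n_k-1}t_k\ge7^{-n_k}.
\end{equation}
Put $t_0=\eps_0=1$. Fix a smooth function $\xi:\R\to[-2,2]$ with bounded second derivative such that $\xi(y)=y$ on $[0,1]$ and $0<\xi'<1$ outside $[0,1]$. Let $w(y)=y(1-y)$ and define
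\[
\Phi(y,z)=\Lambda\sum_{k\ge0}\eps_k\Bigl(w(y)-\frac1{q_{k+1}}\Bigr)_+^3\;t_k\,\xi(z/t_k).
\]
The $k$-th term has first derivative $O(\eps_k)$ and second derivative $O(\eps_k/t_k)$. By concavity, $\min\{1,t/t_k\}\le\omega(t)/\omega(t_k)$. Hence the derivative of the $k$-th term has modulus of continuity $C2^{-k}\omega$, and $\Phi$ is $\cC^{1,\omega}$. Also $\Phi(y,z)\ge0$ for $z\ge0$. Since $w\le\frac14$ and $\sum_k\eps_k\le2$,
\begin{equation}\label{eq:Phi}
|\Phi(y,z)|\le\Lambda\min\{1,|z|\},\qquad|\Phi(y,z)|\le\Lambda t_k\quad\text{if $w(y)\le1/q_k$.}
\end{equation}

Let $y_i^*$ be the fractional part of $i\vartheta$.

\begin{lemma}\label{lem:grow}
Let $k\ge1$, $z_0=B^{-n_k}$ and $z_i=\Phi(y_i^*,z_{i-1})$. Then $z_m\ge t_k$ for some $m\le n_k$.
\end{lemma}

\begin{proof}
Write $n=n_k$ and $w_i=w(y_i^*)\ge\frac12\dist(i\vartheta,\Z)$. The points $0,y_1^*,\dots,y_n^*$ are $1/(3n)$-separated in $\T$. Hence $w_i\ge1/(6n)\ge2/q_{k+1}$ for $1\le i\le n$, and
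\[
\#\{1\le i\le n:w_i\le t\}\le12nt\quad\text{for all $t>0$.}
\]
Let $j_i\le k$ be the least $j\ge0$ with $w_i\ge2/q_{j+1}$. Keeping only the term $j_i$ in the definition of $\Phi$ gives
\[
\Phi(y_i^*,z)\ge\Lambda\eps_{j_i}(w_i/2)^3z\quad\text{for $0\le z\le t_k$.}
\]
If $j_i=j\ge1$ then $w_i<2/q_j$, and this happens for at most $24n/q_j$ values of $i$. So $\sum_{i\le n}\log(1/\eps_{j_i})\le24n$ by~\eqref{eq:q}. Moreover,
\[
\sum_{i\le n}\log(2/w_i)=\int_0^\infty\#\{i\le n:w_i<2e^{-u}\}\,du\le24n.
\]
If $z_m<t_k$ for all $m\le n$, these estimates give $z_n\ge(e^{-96}\Lambda)^nz_0=1$, a contradiction.
\end{proof}

We now define the skew product. Let $I_j=[j/6,(j+1)/6]\subset\T$. Choose open intervals $V_1\supset I_1$ and $V_3\supset I_3$ whose closures are disjoint from each other and from $I_5$. Choose smooth functions $\chi_1,\chi_2:\T\to[0,1]$ and $\phi:\T\to[-1,1]$ such that
\begin{gather*}
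\chi_2=1\text{ on }I_1\cup I_3,\qquad\chi_1=1\text{ on }\supp\chi_2,\qquad\supp\chi_1\subset V_1\cup V_3,\\
\phi=\vartheta\text{ on }V_1\cup I_5,\qquad\phi=\vartheta-1\text{ on }V_3.
\end{gather*}
Given a $\cC^2$ function $b:\T\to[0,1]$ supported in $I_5$, set
\[
G(x,y,z)=\bigl(\chi_1(x)\xi(y)+\phi(x),\ \chi_2(x)\Phi(y,z)+b(x)\bigr).
\]
Let $N$ be a closed disc centred at the origin that contains the range of $G$. Then $G:\T\times N\to N$ is $\cC^{1,\omega}$.

\begin{lemma}\label{lem:shrink}
Condition~\eqref{eq:unif} holds for every such $b$.
\end{lemma}

\begin{proof}
Let $(x_i,y_i,z_i)$ and $(x_i,y_i',z_i')$ be two orbits starting in the same fibre. The sequence $|y_i-y_i'|$ is nonincreasing. Suppose it does not tend to zero uniformly. By compactness there is a pair of orbits for which it has a positive limit $c$. Passing to an accumulation point, we obtain a pair with $y_i'-y_i=c$ for all $i$. This forces $\chi_1(x_i)=1$ and $y_i,y_i'\in[0,1]$. Then $y_{i+1}=y_i+\vartheta\bmod1$ and $y_i\in[0,1-c]$ for all $i$, which is impossible since $\vartheta$ is irrational.

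Next we consider the $z$-coordinate. If one of $x_0,\dots,x_{n-1}$ lies in $I_5$, then the fibre is collapsed to a point and $d_n(x_0)=0$. Otherwise $b(x_i)=0$ for all $i<n$. Let $n\ge2q_k$. There is a time $i\in[n-2q_k,n-1]$ at which $\chi_2(x_i)=0$ or $w(y_i)\le1/q_k$. Indeed, if there were none, the corresponding $2q_k$ points $y_i$ would lie in $(1/q_k,1-1/q_k)$ and follow the rotation by $\vartheta$, which is impossible. By~\eqref{eq:Phi}, $|z_{i+1}|\le\Lambda t_k$, and hence $|z_n|\le\Lambda^{2q_k}t_k=\Lambda^{-q_k}$. The same holds for $z_n'$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
It remains to choose $b$. Write $u[b]$ for the function $\bar v$ associated with $v(x,y,z)=z$. Let $W_m(x)=v\circ\hF^{m+1}(x,0,0)$ if $x\in I_5$ and $Fx,\dots,F^mx\notin I_5$, and let $W_m(x)=0$ otherwise. Over $I_5$ we have $G(x,y,z)=(\vartheta,b(x))$. Decomposing according to the last visit to $I_5$ gives $v_n=\sum_{m<n}W_m\circ F^{n-m-1}$. Hence
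\[
u[b]=\sum_{m\ge0}\cL^{m+1}W_m .
\]
The number $W_m(x)$ depends on $b$ only through $b(x)$, and $0\le W_m\le\min\{\Lambda,\Lambda^mb\}$. In particular, $u[\,\cdot\,]$ is countably additive over functions with disjoint supports. Furthermore,
\begin{align}
\cL^{m+1}W_m&\le\min\{\Lambda(5/6)^m,\ \Lambda^m|b|_\infty\},\label{eq:W1}\\
\int\cL^{m+1}W_m\,d\nu&\le\Lambda\min\{(5/6)^m,\ \nu(\supp b)\}\le\Lambda(5/6)^{m/2}\nu(\supp b)^{1/2}.\label{eq:W2}
\end{align}

Let $a_i=1$ if $y_i^*+\vartheta<1$, and $a_i=3$ otherwise. Let $J_k\subset I_5$ be the open cylinder with itinerary $(5,a_1,\dots,a_{n_k},5)$. These cylinders are disjoint, and $J_k$ has length $6^{-n_k-2}>B^{-n_k/3}$. Choose a smooth function $b_k\ge0$, supported in a subinterval of $J_k$ of length $B^{-n_k/3}$, such that
\[
\max b_k=B^{-n_k},\qquad\|b_k\|_{\cC^2}\le CB^{-n_k/3}.
\]
Every subseries of $\sum_kb_k$ is then an admissible choice of $b$.

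Let $u_k=u[b_k]$. By~\eqref{eq:W1}, $|u_k|_\infty\to0$. By~\eqref{eq:W2}, $\int u_k\,d\nu\le CB^{-n_k/6}$. If $x$ is a point where $b_k$ is maximal, then the $y$-coordinate of $\hF^i(x,0,0)$ is $y_i^*$ for $1\le i\le n_k$. So Lemma~\ref{lem:grow} and~\eqref{eq:q} provide $m\le n_k$ with
\[
u_k(F^{m+1}x)\ge6^{-m-1}W_m(x)\ge6^{-n_k-1}t_k\ge7^{-n_k}.
\]
For large $k$, the bound on the integral shows that $u_k\le\frac127^{-n_k}$ somewhere within distance $2C7^{n_k}B^{-n_k/6}$ of $F^{m+1}x$. Therefore, for some $c>0$,
\[
|u_k|_\alpha\ge c\,7^{-(1+\alpha)n_k}B^{\alpha n_k/6}\ge c\,(50/49)^{n_k}\to\infty .
\]

If some $u_k$ is not $\alpha$-H\"older, take $b=b_k$. Otherwise, choose inductively indices $k_1<k_2<\cdots$ and points $x_i\ne x_i'$ such that
\begin{gather*}
|u_{k_i}(x_i)-u_{k_i}(x_i')|\ge\Bigl(i+1+\sum_{j<i}|u_{k_j}|_\alpha\Bigr)|x_i-x_i'|^\alpha,\\
|u_{k_j}|_\infty\le2^{-j}|x_i-x_i'|^\alpha\quad\text{for all $j>i$.}
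\end{gather*}
Take $b=\sum_ib_{k_i}$. Then $\bar v=\sum_iu_{k_i}$ satisfies $|\bar v(x_i)-\bar v(x_i')|\ge i|x_i-x_i'|^\alpha$ for every $i$, so $\bar v$ is not $\alpha$-H\"older.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB26} J.~F. Alves and W.~Bahsoun. Decay of correlations for partially hyperbolic skew-products. Preprint, arXiv:2607.21516 (2026).

\bibitem{AV12} V.~Ara\'ujo and P.~Varandas. Robust exponential decay of correlations for singular-flows. \emph{Comm. Math. Phys.} \textbf{311} (2012), 215--246.

\bibitem{AGY06} A.~Avila, S.~Gou\"ezel and J.-C. Yoccoz. Exponential mixing for the Teichm\"uller flow. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{104} (2006), 143--211.

\bibitem{BBL20} R.~Bilbao, R.~Bioni and R.~Lucena. H\"older regularity and exponential decay of correlations for a class of piecewise partially hyperbolic maps. \emph{Nonlinearity} \textbf{33} (2020); arXiv:1911.06457.

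\bibitem{BCS13} C.~Bonatti, S.~Crovisier and K.~Shinohara. The $C^{1+\alpha}$ hypothesis in Pesin theory revisited. \emph{J. Mod. Dyn.} \textbf{7} (2013), 605--618.

\bibitem{BM17} O.~Butterley and I.~Melbourne. Disintegration of invariant measures for hyperbolic skew products. \emph{Israel J. Math.} \textbf{219} (2017), 171--188.

\bibitem{DH26} D.~Dragi\v{c}evi\'c and Y.~Hafouta. Quenched and annealed linear response for some partially hyperbolic skew products. Preprint, arXiv:2604.20402 (2026).

\bibitem{GP10} S.~Galatolo and M.~J. Pacifico. Lorenz-like flows: exponential decay of correlations for the Poincar\'e map, logarithm law, quantitative recurrence. \emph{Ergodic Theory Dynam. Systems} \textbf{30} (2010), 1703--1737.

\bibitem{GTZ17} T.~Gallay, B.~Texier and K.~Zumbrun. On nonlinear stabilization of linearly unstable maps. \emph{J. Nonlinear Sci.} \textbf{27} (2017); arXiv:1606.07573.

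\bibitem{HPS77} M.~W. Hirsch, C.~C. Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. \textbf{583}, Springer, 1977.

\bibitem{KM99} A.~Karlsson and G.~A. Margulis. A multiplicative ergodic theorem and nonpositively curved spaces. \emph{Comm. Math. Phys.} \textbf{208} (1999), 107--123.

\bibitem{Kes73} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131} (1973), 207--248.

\bibitem{K21} B.~R. Kloeckner. Extensions with shrinking fibers. \emph{Ergodic Theory Dynam. Systems} \textbf{41} (2021); arXiv:1812.08437.

\bibitem{Pugh84} C.~C. Pugh. The $C^{1+\alpha}$ hypothesis in Pesin theory. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{59} (1984), 143--161.

\bibitem{RS20} H.~M. Rodrigues and J.~Sol\`a-Morales. An example on Lyapunov stability and linearization. \emph{J. Differential Equations} \textbf{269} (2020); arXiv:1902.02111.

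\end{thebibliography}

\end{document}
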